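\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Colliding black holes: The close limit to all orders in many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The close limit approximation gives the energy radiated by colliding black holes as a series in their initial separation. Two terms are known, both from numerical evolution. We sum the whole series in the limit of a large number $D$ of spacetime dimensions. For any number of holes released from rest with Brill-Lindquist data, the nonlinear problem reduces to a single wave equation, which we solve with gamma functions. This gives the spectrum, the energy and the recoil. For two equal holes the close limit series diverges, its partial sums bracket the full answer, and the energy has a maximum at a separation of order $D^{-1/2}$ horizon radii.
\end{abstract}

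\maketitle

How much energy two black holes radiate as they merge is one of the simplest questions that can be put to the nonlinear Einstein equations. Most of what is known about it comes from numerical relativity, in four dimensions \cite{Anninos} and in more \cite{Cook}. Analytic answers are scarce, and they are useful both for testing the codes and for explaining what the codes find.

Price and Pullin \cite{PP} showed that holes which begin inside a common horizon can be evolved as a linear perturbation of one hole. For two equal holes at rest at $\pm x_0$ their result can be written \cite{AP}
\begin{equation}\label{PPres}
E/M=0.0251\,(x_0/r_h)^4\,,
\end{equation}
where $M$ is the total mass and $r_h$ its Schwarzschild radius. Gleiser {\em et al.} \cite{GNPP} computed the next order and proposed it as an error bar on the first, while noting that this use is not rigorous. Yoshino, Shiromizu and Shibata \cite{YSS} found the coefficient in (\ref{PPres}) for $4\le D\le11$, and left open the effect of higher orders for $D>4$. All of these numbers came from numerical evolution, and to our knowledge the series as a whole is not understood in any dimension. A separate line of work takes $1/D$ as a small parameter \cite{EST,EGT} and reduces the nonlinear motion of a horizon to simple effective equations \cite{ESTeff}. Mergers have been followed in this way \cite{AELL,EGPR}. Those equations contain no radiation, however, because the slow motions they describe emit less than any power of $1/D$ \cite{decouple,Bhatt}.

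Our aim is to join the two approaches. We take $D$ large, with separations of order $r_h/\sqrt D$. The curvatures of the common horizon then differ from those of a sphere by amounts of order unity, and all orders of the close limit expansion are equally important. We find that the holes emit a burst in a time of order $r_h/D$, before the slow motion has begun, and that it carries a fraction of order $D^{-2}$ of the mass. We obtain this fraction for any number of holes with any masses, and to all orders in the separations.

The result is the leading term of a matched asymptotic expansion in $1/D$. We do not bound the corrections, and we obtain no new number for $D=4$. The burst itself is derived below from the field equations. To identify its energy with the total, we rely on the known suppression of radiation from the slow motion that follows. We therefore assume that this motion stays smooth, as it does in simulations of head-on mergers \cite{EGPR}. Without that assumption our formula gives the energy of the burst, and a lower bound on the total.

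We set $G=1$ and $n=D-3$. The Brill-Lindquist data \cite{BL,YSS} have zero extrinsic curvature and the metric
\begin{equation}\label{BLdata}
ds^2=U^{4/n}d\vec x^{\,2}\,,\qquad
U=1+\sum_A w_A\left(\frac{R_h}{|\vec x-\vec x_A|}\right)^{n}\,,
\end{equation}
with positive weights $w_A$ that sum to one. (In four dimensions they give the same linear quadrupole waveform as the Misner data of Ref.~\cite{PP}.) The mass is $M=(n+1)\Omega_{n+1}r_h^n/16\pi$, where $r_h^n=4R_h^n$ and $\Omega_{n+1}$ is the area of the unit $(n+1)$-sphere. We use units in which $R_h=1$. Let the holes lie in a $p$-dimensional plane with coordinates $x^i=z^i/\sqrt n$, at the points $z^i=b_A^i$. The remaining coordinates are the distance $\rho$ from the plane and the angles on a sphere of dimension $q=n+1-p$. We hold $p$, $w_A$ and $b_A^i$ fixed as $n\to\infty$.

We now introduce a radial coordinate $y$ through $U=1+e^{-2y}$. Since $|\vec x-\vec x_A|^2=\rho^2+|z-b_A|^2/n$, the surfaces of constant $y$ are
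\begin{equation}\label{level}
\ln\rho=\frac{2y+\ln m}{n}+{\cal O}(n^{-2})\,,\qquad
m(z)\equiv\sum_A w_A\,e^{-|z-b_A|^2/2}\,.
\end{equation}
Their principal curvatures are unity along the sphere, and are the eigenvalues of $\delta_{ij}-S_{ij}$ along the plane, where
\begin{equation}\label{Sdef}
S_{ij}\equiv\delta_{ij}+\partial_i\partial_j\ln m\,.
\end{equation}
Here, and below, $\partial_i=\partial/\partial z^i$. The matrix $S_{ij}(z)$ is the covariance of the points $b_A$ taken with the weights $w_Ae^{-|z-b_A|^2/2}/m$. It is bounded, and it vanishes for a single hole.

To make the coordinates orthogonal we substitute $z^i\to z^i-(2y/n)\partial_i\ln m+{\cal O}(n^{-2})$. To the order needed, the flat metric then has the components $4/n^2$ in the $y$ direction and
\begin{equation}
\frac1n\left\{\delta_{ij}+\frac1n\left[4y(\delta_{ij}-S_{ij})+\partial_i\ln m\,\partial_j\ln m\right]\right\}
\end{equation}
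in the $z$ directions. The conformal factor is $U^{4/n}\approx1+(4/n)\ln U$, and $y+\ln U=\ln(2\cosh y)$. We evolve with lapse $\tanh y$ and zero shift, use the time $\tau=nt/2$, and write the spacetime metric as
\begin{equation}\label{ansatz}
ds^2=\frac4{n^2}\gamma_{\mu\nu}dx^\mu dx^\nu
+\frac1n\left(\delta_{ij}+\frac{h_{ij}}n\right)
\left(dz^i+\frac{A^i}n\right)\left(dz^j+\frac{A^j}n\right)
+e^{2\beta/n}d\Omega_q^2\,.
\end{equation}
Here $x^\mu=(\tau,y)$ and $A^i=A^i_\mu dx^\mu$, and the fields $\gamma_{\mu\nu}$, $h_{ij}$, $A^i_\mu$ and $\beta$ are functions of $\tau,y,z$ of order unity. At $\tau=0$ their time derivatives vanish, and at leading order they are
\begin{gather}
\gamma_{\mu\nu}dx^\mu dx^\nu=-\tanh^2\!y\,d\tau^2+dy^2\,,\qquad
\beta=\ln m+2\ln(2\cosh y)\,,\qquad A^i=0\,,\label{init1}\\
h_{ij}=4(\delta_{ij}-S_{ij})\ln(2\cosh y)+\partial_i\ln m\,\partial_j\ln m+4S_{ij}\ln U\,.\label{init2}
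\end{gather}
At this order the surface $y=0$ is minimal. It is the common horizon, and only the data at $y>0$ affect the radiation. We have made no expansion in the $b_A$.

We next show that the evolution of these data is governed by one linear equation. Let a bar refer to the $(p+2)$-dimensional metric formed by the first two terms of (\ref{ansatz}), with indices $I,J$. The vacuum equations are, exactly,
\begin{equation}\label{einstein}
\bar R_{IJ}=\frac qn\left(\bar\nabla_I\bar\nabla_J\beta+\frac1n\bar\nabla_I\beta\,\bar\nabla_J\beta\right)\,,\qquad
\bar\nabla^2\beta+\frac qn(\bar\nabla\beta)^2=n(q-1)e^{-2\beta/n}\,.
\end{equation}
In an orthonormal frame a derivative along $\tau$ or $y$ is of order $n$, and a derivative along $z$ is of order $n^{1/2}$. The metric components containing $h_{ij}$ are of order $n^{-1}$, and those containing $A^i$ are of order $n^{-1/2}$. The equations can therefore be solved in three steps.

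The $\mu\nu$ components and the second of Eqs.~(\ref{einstein}) begin at order $n^2$, where they read
\begin{equation}
R_{\mu\nu}=\nabla_\mu\nabla_\nu\beta\,,\qquad \nabla^2\beta+(\nabla\beta)^2=4\,.
\end{equation}
Unbarred symbols refer to $\gamma_{\mu\nu}$, and $z$ enters only as a parameter. These are the equations of two-dimensional dilaton gravity, familiar as a large-$D$ limit \cite{Soda,EGT}, and they have no propagating degree of freedom. Substitution shows that (\ref{init1}) is a static solution for every $z$. Thus $\gamma_{\mu\nu}$ and $\beta$ keep their initial form. In particular, $\partial_i\gamma_{\mu\nu}=0$ and $\partial_i\partial_\mu\beta=0$.

The $\mu i$ components begin at order $n^{3/2}$. With the conditions just found they reduce to $\nabla^\nu(e^\beta{\cal F}^i_{\mu\nu})=0$, where ${\cal F}^i=dA^i$. The quantity $e^\beta{\cal F}^i_{\tau y}/\sqrt{-\gamma}$ is then independent of $\tau$, and it vanishes initially. Since the shift is zero, $A^i$ stays zero at this order.

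The $ij$ components begin at order $n$. With $A^i=0$ the terms of that order, in the orthonormal frame, are
\begin{equation}
\bar R_{ij}=-\frac n8\nabla^2h_{ij}\,,\qquad
\bar\nabla_i\bar\nabla_j\beta=n\,\partial_i\partial_j\beta+\frac n8\nabla^\mu\beta\,\nabla_\mu h_{ij}\,.
\end{equation}
The $1/n$ corrections to $\gamma_{\mu\nu}$, $\beta$ and $A^i$ enter only at order unity. We are left with
\begin{equation}\label{heq}
e^{-\beta}\nabla^\mu\left(e^\beta\nabla_\mu h_{ij}\right)=8(\delta_{ij}-S_{ij})\,.
\end{equation}
On a static function the operator on the left is $(\sinh2y)^{-1}\partial_y\sinh2y\,\partial_y$, which takes $\ln(2\cosh y)$ to 2. The first two terms of (\ref{init2}) are therefore a static solution of (\ref{heq}), regular on the horizon. Only the last term evolves. It becomes $4S_{ij}(z)\,\phi(\tau,y)$, where
\begin{equation}\label{wave}
\coth^2\!y\;\ddot\phi=\frac{(\sinh2y\;\phi')'}{\sinh2y}\,,\qquad
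\phi|_{\tau=0}=\ln(1+e^{-2y})\,,\qquad \dot\phi|_{\tau=0}=0\,.
\end{equation}
A dot denotes $\partial_\tau$ and a prime $\partial_y$. All dependence on the number, masses and positions of the holes has gone into $m$ and $S_{ij}$, and one solution of (\ref{wave}) serves for every configuration.

To find the radiation we go to the region $1\ll y\ll n$, where spacetime is nearly flat. There the part of $\phi$ with frequency $\omega$ behaves as $e^{(ik-1)y-i\omega\tau}$, with
\begin{equation}
k\equiv\sqrt{\omega^2-1}\,.
\end{equation}
For $\omega<1$ it is evanescent and does not reach infinity. For $\omega>1$ it is an outgoing gravitational wave with transverse strain $H_{ij}=4S_{ij}\phi/n$. The trace of $H_{ij}$ is cancelled by a strain of order $n^{-2}$ in each of the $q$ directions on the sphere, which adds only a fraction of order $1/n$ to the energy. The dependence on $z$ is smooth, so the wave consists of multipoles with $\ell\ll n$. For these the centrifugal potential of flat space is $n^2/4r^2$, and for all $r\ge1$ this lies below the squared physical frequency $n^2\omega^2/4$. There is no turning point, and the wavelength is of order $1/n$, so the wave travels to infinity without reflection.

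The energy can thus be evaluated at large constant $y$, from the usual flux $-(32\pi)^{-1}\partial_tH_{ij}\,\partial_lH_{ij}$ \cite{CDL}, where $dl=2dy/n$. At leading order $M=n\Omega_{n+1}/4\pi$ and $\Omega_q=(n/2\pi)^{p/2}\Omega_{n+1}$. The area element in (\ref{ansatz}) is then $4\Omega_{n+1}\cosh^2\!y\,(2\pi)^{-p/2}m\,d^pz$, and we find
\begin{equation}\label{main}
\frac EM=\frac C{n^2}\,\langle S_{ij}S_{ij}\rangle\,,\qquad
\langle X\rangle\equiv\int\frac{d^pz}{(2\pi)^{p/2}}\,m\,X\,.
\end{equation}
The constant is $C=-\int d\tau\,e^{2y}\dot\phi\,\phi'$, taken at large $y$ over the frequencies $\omega>1$.

It remains to solve (\ref{wave}). The transform $\psi=\int_0^\infty e^{i\omega\tau}\dot\phi\,d\tau$ obeys
\begin{equation}\label{psi}
(\sinh2y\;\psi')'+\omega^2\sinh2y\,\coth^2\!y\;\psi=-\left[\sinh2y\,(\ln U)'\right]'=2e^{-2y}\,.
\end{equation}
The homogeneous equation is hypergeometric \cite{DVV,EST}. Its solution that is ingoing at the horizon is
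\begin{equation}
u=(\sinh y)^{-i\omega}\,{}_2F_1(a_+,a_-;c;-\sinh^2\!y)\,,\qquad
c=1-i\omega\,,\quad \nu=ik\,,\quad a_\pm=\frac{c\pm\nu}2\,.
\end{equation}
At large $y$ the incoming part of $u$ is $Ne^{-(1+ik)y}$, with $N=2^{1+ik}\Gamma(c)\Gamma(-ik)/\Gamma(a_-)^2$. The Wronskian of $u$ with the outgoing solution, multiplied by $\sinh 2y$, is $ikN$. Hence at large $y$
\begin{equation}\label{Jdef}
\psi\to\frac{2J}{ikN}\,e^{(ik-1)y}\,,\qquad J\equiv\int_0^\infty e^{-2y}u\,dy\,,
\end{equation}
and Parseval's theorem gives $dC/d\omega=4|J|^2/(\pi\omega k|N|^2)$.

The integral $J$ can be done in closed form. We write $e^{-2y}=2\cosh^2\!y-1-\sinh2y$ and integrate the three terms separately. Where they diverge at large $y$ we define them by analytic continuation in the exponents, which does not affect their convergent sum. It is convenient to define
\begin{equation}\label{gdef}
g\equiv\frac\omega4\,
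\frac{\Gamma(\frac{a_+}2)\,\Gamma(\frac{a_-}2)}{\Gamma(\frac{a_++1}2)\,\Gamma(\frac{a_-+1}2)}\,,\qquad
B\equiv\frac{\Gamma(c)}{\Gamma(a_+)\Gamma(a_-)\cosh(\pi k/2)}\,.
\end{equation}
With $s=\tanh^2\!y$, Pfaff's transformation gives $u=s^{(c-1)/2}(1-s)^{(1+\nu)/2}\,{}_2F_1(a_+,a_+;c;s)$. Integrating term by term, we have
\begin{equation}
I\equiv\int_0^\infty u\,dy=\frac{\Gamma(\frac c2)\Gamma(\frac{1+\nu}2)}{2\,\Gamma(a_++\frac12)}\;
{}_3F_2\!\left(a_+,a_+,\tfrac c2;\,a_++\tfrac12,c;\,1\right)\,.
\end{equation}
The series is summed by Watson's theorem \cite{Bailey}, which for ${\rm Re}(c-2a)>-1$ states that
\begin{equation}
{}_3F_2\!\left(a,a,\tfrac c2;\,a+\tfrac12,c;\,1\right)=
\frac{\sqrt\pi\;\Gamma(\frac{c+1}2)\,\Gamma(a+\frac12)\,\Gamma(\frac{c+1}2-a)}
{\left[\Gamma(\frac{a+1}2)\,\Gamma(\frac{c-a+1}2)\right]^2}\,.
\end{equation}
The duplication and reflection formulas then give
\begin{equation}\label{Ieq}
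I=\frac{2^{-c}\pi^2\,\Gamma(c)}{\cos(\pi\nu/2)\left[\Gamma(\frac{a_++1}2)\Gamma(\frac{a_-+1}2)\right]^2}=\frac{\pi Bg}\omega\,.
\end{equation}
The first form holds with $\nu$ and $c$ independent.

For the term in $\cosh^2\!y$ we use the contiguous relation
\begin{equation}\label{contig}
u\sinh^2\!y=\frac{a_+^2\,(u_+-u)}{\nu(\nu+1)}+\frac{a_-^2\,(u_--u)}{\nu(\nu-1)}\,,
\end{equation}
in which $u_\pm$ is $u$ with $\nu$ replaced by $\nu\pm2$ at fixed $c$. By (\ref{Ieq}), the integral of $u_\pm$ is $-\omega^2I/(4a_\pm^2g^2)$. Since $\nu^2-1=a_+^2+a_-^2-c=-\omega^2$, the coefficient of $u$ on the right of (\ref{contig}) is $-1$, and we obtain
\begin{equation}
\int_0^\infty u\cosh^2\!y\,dy=\frac I{2g^2}\,.
\end{equation}
The last term is the standard Mellin transform of ${}_2F_1$ in the variable $\sinh^2\!y$. With $\sigma=1-i\omega/2$, it is
\begin{equation}
\int_0^\infty u\sinh2y\,dy=\frac{\Gamma(c)\Gamma(\sigma)\Gamma(a_+-\sigma)\Gamma(a_--\sigma)}{\Gamma(a_+)\Gamma(a_-)\Gamma(c-\sigma)}=-\frac{2\pi iB}\omega\,.
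\end{equation}
The three terms combine into a perfect square,
\begin{equation}
J=-\frac{\pi B\,(g-i)^2}{\omega g}\,.
\end{equation}
[Continued to $\omega=0$, where $u=1$, this gives $J=1/2$, as it must.] We now use $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$ and $|\Gamma(ik)|^2=\pi/(k\sinh\pi k)$ to evaluate $|B/N|^2$, and arrive at the spectrum
\begin{equation}\label{spectrum}
\frac{dC}{d\omega}=\frac2{\omega^3}\,\tanh\frac{\pi k}2\;
\frac{\cosh[\pi(\omega-k)/2]}{\cosh[\pi(\omega+k)/2]}\;
\frac{|g-i|^4}{|g|^2}\,,\qquad\omega>1\,.
\end{equation}
It rises from zero at the physical frequency $n/2r_h$, peaks just above it, and falls exponentially. Its shape is the same for all configurations of holes.

The integral of (\ref{spectrum}) can be evaluated by hand. With $\omega=\cosh\theta$, the values of $10^3dC/d\theta$ at $\theta=\frac14,\frac12,\ldots,\frac74$ are 3.49, 5.98, 4.98, 2.68, 0.97, 0.23 and 0.03. The trapezoidal rule gives
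\begin{equation}\label{Cval}
C\approx4.6\times10^{-3}\,.
\end{equation}
In the same normalization the conserved energy of $\phi$ is $\int_0^\infty\sinh2y\,[(\ln U)']^2dy=2\ln2-1$. About one percent of it escapes, and the horizon absorbs the rest. At $\omega=0$ the solution of (\ref{psi}) is $\psi=-\ln U$, so $\phi$ relaxes to zero. What remains is a horizon at rest with mass density $m(z)$, which is the initial condition for the slow effective equations.

The same wave determines the recoil. The flux of $x^i$ momentum is $(32\pi)^{-1}\partial_lH_{jk}\,\partial H_{jk}/\partial x^i$; the Lagrangian term in the stress tensor averages to zero because $\omega^2=1+k^2$. From (\ref{level}), $\partial y/\partial x^i=-\frac12\sqrt n\,\partial_i\ln m$. Writing $S^2=S_{jk}S_{jk}$, we find that at frequency $\omega$ the momentum and energy fluxes are in the ratio
\begin{equation}
-\frac{\langle\omega^2S^2\partial_i\ln m+\partial_iS^2\rangle}{\sqrt n\,\omega k\,\langle S^2\rangle}
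=\frac k\omega\,\frac{\langle\partial_iS^2\rangle}{\sqrt n\,\langle S^2\rangle}\,,
\end{equation}
where we have integrated by parts. The final hole therefore has the velocity
\begin{equation}
v_i=-\frac{C'}{n^{5/2}}\,\langle\partial_iS^2\rangle\,,\qquad
C'=\int_1^\infty\frac k\omega\,\frac{dC}{d\omega}\,d\omega\approx2.5\times10^{-3}\,.
\end{equation}

We now specialize to two holes at $\pm x_0$, with weights $w$ and $1-w$. We restore $R_h$, and define $b=\sqrt n\,x_0/R_h$, $\eta=w(1-w)$ and $e^{2\zeta}=w/(1-w)$. Then
\begin{equation}
m=2\sqrt\eta\,e^{-(z^2+b^2)/2}\cosh(bz+\zeta)\,,\qquad S=\frac{b^2}{\cosh^2(bz+\zeta)}\,.
\end{equation}
The Fourier representation $\cosh^{-3}x=\frac14\int d\kappa\,(1+\kappa^2)e^{i\kappa x}/\cosh(\pi\kappa/2)$ makes the integral in (\ref{main}) Gaussian, and the radiated energy becomes
\begin{equation}\label{two}
\frac EM=C\left(\frac{x_0}{R_h}\right)^4f(b)\,,\qquad
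f(b)=\frac{\sqrt\eta}2\int_{-\infty}^\infty d\kappa\,
\frac{(1+\kappa^2)\cos\kappa\zeta}{\cosh(\pi\kappa/2)}\,e^{-b^2(1+\kappa^2)/2}\,.
\end{equation}
For small $b$ we have $f=16\eta^2[1+4(1-6\eta)b^2+\ldots]$. For equal holes $f(0)=1$, and since $R_h/r_h\to1$ we recover the form (\ref{PPres}), with $C$ as the large-$D$ limit of its coefficient. The function $f$ contains all the higher orders. The first correction lowers the energy for comparable masses and raises it for $\eta<1/6$.

For equal holes the close limit series is
\begin{equation}\label{series}
f\sim\sum_{j\ge0}(-1)^jf_jb^{2j}=1-2b^2+5b^4-\frac{52}3b^6+\frac{227}3b^8-\ldots\,,\qquad
f_j=\frac1{2^{j+2}j!}\int_{-\infty}^\infty\frac{(1+\kappa^2)^{j+1}}{\cosh(\pi\kappa/2)}\,d\kappa\,.
\end{equation}
(The average $\langle S^2\rangle$ also occurs in estimation theory, as a derivative of the mean square error of a Gaussian channel \cite{Guo}.) Three exact statements about this series follow from (\ref{two}).

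First, the weight multiplying the exponential in (\ref{two}) is positive when $\zeta=0$. For $x>0$ the remainder of the Taylor series of $e^{-x}$ has the sign of the first omitted term and is smaller in size. The same is then true of (\ref{series}), for every $b$. Successive orders are alternately upper and lower bounds, and each term is a strict error bar on the sum of those before it. This establishes, in our limit and at every order, the rule proposed in Ref.~\cite{GNPP}.

Second, the series diverges for every $b\ne0$. Using $1/\cosh x\ge e^{-|x|}$ in $f_j$ gives
\begin{equation}
f_j\ge\frac{(2j+2)!}{2^{j+1}\,j!}\left(\frac2\pi\right)^{2j+3}\,,
\end{equation}
which grows factorially.

Third, the series still determines the energy, by Borel summation. The transform $\sum(-1)^jf_j\xi^j/j!$ is the integral in (\ref{two}) with the exponential replaced by the Bessel function $J_0\big(\sqrt{2\xi(1+\kappa^2)}\big)$. It is analytic for $|{\rm Im}\sqrt{2\xi}|<\pi/2$ and bounded for $\xi>0$. The identity $\int_0^\infty e^{-\lambda}J_0(2\sqrt{\lambda x})\,d\lambda=e^{-x}$ then returns $f$.

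The summed energy, $E/M=Cb^4f(b)/n^2$, behaves quite differently from its first term. For equal holes $b^4f$ reaches a maximum of about 0.68 near $b=1.8$, where linear theory is too large by more than a factor of ten. At larger $b$ it falls as $\frac14\sqrt{2\pi}\,b^3e^{-b^2/2}$, because the emission comes from the neck between the holes, whose area becomes exponentially small. Linear theory thus requires $x_0\ll r_h/\sqrt D$. In many dimensions a common horizon persists to much larger separations \cite{YSS}, and its presence no longer indicates that linear theory can be trusted.

The limit $b\to0$ can be checked against the independent formulation of Ref.~\cite{YSS}, which uses the gauge invariant master variable $\Phi$ of Kodama and Ishibashi \cite{KI}. At large $n$ and fixed $y$, the master equation for $\Phi/\cosh y$ becomes (\ref{wave}). Farther out the potential has a reflectionless well, which does not change the flux. Expanding the relations in Appendix A of Ref.~\cite{YSS} through first subleading order in $1/n$, we find the initial acceleration
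\begin{equation}
\ddot\Phi=-\frac2n\sqrt{2\Omega_{n+1}}\;x_0^2\,\sinh y\,(1-\tanh y)^2\,.
\end{equation}
This is $(2/n)\sqrt{2\Omega_{n+1}}\,x_0^2\cosh y$ times the initial $\ddot\phi$ given by (\ref{wave}). Their energy formula, which at large $n$ is $E/M=(n/\Omega_{n+1})\int(\partial_t\Phi)^2dt$, then yields $Cx_0^4$, in agreement with (\ref{two}). Their numerical coefficients for $D=9$, 10 and 11, converted to our unit $R_h$, are 0.0089, 0.0088 and 0.0086. These are decreasing and lie within a factor of two of (\ref{Cval}), so the corrections in $1/n$ are still substantial at $D=11$.

The method is not tied to Brill-Lindquist data. For other momentarily static data of the form (\ref{ansatz}) and (\ref{init1}), the burst is found by evolving the difference between $h_{ij}$ and the static solution of (\ref{heq}). Data for which this difference vanishes emit no burst at this order. The energy (\ref{main}) therefore also measures the radiation that is due to the choice of a conformally flat metric, a quantity that has proved difficult to isolate in four dimensions \cite{LP}. Initial momenta and the first correction in $1/n$ are the natural next steps. The latter would allow the predicted maximum to be compared quantitatively with simulations in ten or eleven dimensions.

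\end{document}
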